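# A short proof of Arveson's theorem on discretized CCR algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Arveson's theorem that the universal $C^*$-algebra of the discretized CCRs, the $C^*$-algebra of the discretized position and momentum operators, and the non-commutative sphere are isomorphic. One norm estimate replaces spectral invariance, the extension of states, and the simplicity of the rotation algebra.

## 1. Introduction

Let $Q$ be multiplication by the variable on $L^2(\mathbb R)$, and let $P=-i\,d/dx$. For numerical work with step size $\tau>0$, Arveson [1], [2] replaced these operators by
$$
Q_\tau=\tau^{-1}\sin(\tau Q),\qquad P_\tau=\tau^{-1}\sin(\tau P).
$$
The problem is to identify the unital $C^*$-algebra $C^*(P_\tau,Q_\tau)$ that they generate. The main theorem of [1] (Theorem 4.2 there, together with the corollary in §3) solves it when $\tau^2/\pi$ is irrational. The algebra is universal for a discretized form of the canonical commutation relations, and it is isomorphic to the non-commutative sphere $\mathcal B_{\tau^2}$ of Bratteli, Elliott, Evans and Kishimoto [3].

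The difficulty is universality. The relations involve only "cosines" $W_x+W_{-x}$ of Weyl operators, and an abstract solution comes with no "sines". In [1] this is overcome by quoting the spectral invariance of a twisted $\ell^1$-algebra, which is a non-commutative Wiener lemma. Spectral permanence, square roots and Krein's theorem then extend positive functionals from the even subalgebra. A generating function shows that two elements generate, and simplicity gives faithfulness on $L^2(\mathbb R)$.

We use none of these. Any representation is bounded by the sum of the absolute values of the Fourier coefficients. Each coefficient is bounded by the norm in any Weyl representation. A $k$th power has only $O(k^2)$ coefficients, and this factor disappears on taking roots. Universality and faithfulness thus follow from the same inequality. Beyond the basic properties of $C^*$-norms, no result is quoted.

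The tools are old. Counting the support of a high power is Hulanicki's idea [9]; see [6, §6] for a twisted version. The closest later work we know is Palma's [10], which identifies the enveloping $C^*$-algebras of corners of group algebras. It passes from Hulanicki's formula to spectra, and from there to the positivity of representations. Gröchenig and Leinert [8] prove the Wiener lemma for twisted convolution, but inserting their theorem in [1] leaves the other steps in place. The averaging in Lemma 3.1 is the usual one for rotation algebras [4, §VI.1], in the spirit of Slawny's uniqueness theorem [11]. As noted in [1], the generation statement can be extracted from [3]; recursions like ours also appear in Frohman and Gelca [7], where the same relations describe the skein algebra of the torus. Our contribution is to apply the growth estimate inside the even subalgebra, directly against an arbitrary Weyl representation, so that nothing has to be inverted or extended.

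The theorem is stated and proved in §4. Arveson also concludes, by citing [3], that $C^*(P_\tau,Q_\tau)$ is simple and has a unique trace. The theorem does not depend on these facts, but we prove them in the Appendix.

## 2. The discretized relations

Fix a real $\theta$ with $\theta/\pi$ irrational. Put $G=\mathbb Z^2$ and
$$
\omega((m,n),(p,q))=e^{i(np-mq)\theta/2}. \tag{2.1}
$$
A solution of the *discretized CCRs* is a uniformly bounded family of self-adjoint operators $D_x$, $x\in G$, such that
$$
D_xD_y=\omega(x,y)D_{x+y}+\omega(y,x)D_{x-y}. \tag{2.2}
$$

We recall the algebra attached to these relations in [1]. The space $\ell^1(G)$ is a Banach $*$-algebra $\ell^1(G,\omega)$, with unit $\delta_0$, under the operations
$$
\delta_x\delta_y=\omega(x,y)\delta_{x+y},\qquad \delta_x^*=\delta_{-x}.
$$
The even functions form a closed $*$-subalgebra $\mathcal D_\theta$, and the finitely supported even functions form a dense $*$-subalgebra $\mathcal D_\theta^0$ of it. The latter is spanned by the self-adjoint elements $d_x=\delta_x+\delta_{-x}$, which satisfy
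$$
d_xd_y=\omega(x,y)d_{x+y}+\omega(y,x)d_{x-y}. \tag{2.3}
$$

A *representation* is a $*$-homomorphism into the bounded operators on a Hilbert space. Every representation $\pi$ of $\mathcal D_\theta$ satisfies $\|\pi(f)\|\le\|f\|_1$, because $\|\pi(f)\|^2$ is the spectral radius of $\pi(f^*f)$, which is at most $\|f^*f\|_1$. The enveloping $C^*$-algebra $C^*(\mathcal D_\theta)$ is the completion of $\mathcal D_\theta$ with respect to
$$
\|f\|_*=\sup_\pi\|\pi(f)\|.
$$

*Remark.* This is the universal $C^*$-algebra for (2.2). By (2.3), each representation gives a solution $D_x=\pi(d_x)$. Conversely, any solution satisfies $D_xD_0=2D_x$, and so, taking adjoints,
$$
2D_x=D_0D_x=D_x+D_{-x}.
$$
Thus $D_{-x}=D_x$, and the bounded linear map $f\mapsto\frac12\sum_x f(x)D_x$ sends $d_x$ to $D_x$. It preserves products and adjoints of the $d_x$, so it is a representation.

**Proposition 2.4.** *The algebra $\mathcal D_\theta^0$ is generated by $1$, $d_{(1,0)}$ and $d_{(0,1)}$.*

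*Proof.* We have $d_0=2$, $d_{-x}=d_x$ and $d_{(k+1)x}=d_{kx}d_x-d_{(k-1)x}$. By induction, the three elements generate all $d_{(m,0)}$ and $d_{(0,n)}$. For $mn\ne0$, put $\lambda=e^{-imn\theta/2}$. Then (2.3) gives
$$
\lambda\, d_{(m,0)}d_{(0,n)}-\bar\lambda\, d_{(0,n)}d_{(m,0)}=-2i\sin(mn\theta)\,d_{(m,n)},
$$
and $\sin(mn\theta)\neq0$. ∎

By a *Weyl pair* we mean unitaries $U,V$ on a nonzero Hilbert space with $VU=e^{i\theta}UV$. The unitaries $W_{(m,n)}=e^{imn\theta/2}U^mV^n$ then satisfy
$$
W_xW_y=\omega(x,y)W_{x+y},\qquad W_x^*=W_{-x}.
$$
Hence each Weyl pair defines a unital representation of $\mathcal D_\theta$,
$$
\rho(f)=\sum_x f(x)W_x,\qquad \rho(d_x)=W_x+W_{-x}. \tag{2.5}
$$

The rotation algebra $\mathcal A_\theta$ is the universal $C^*$-algebra generated by a Weyl pair. It has an automorphism $\sigma$ with $\sigma(U)=U^*$ and $\sigma(V)=V^*$, so that $\sigma(W_x)=W_{-x}$. The *non-commutative sphere* $\mathcal B_\theta$ is the fixed algebra of $\sigma$. Since $\frac12(\mathrm{id}+\sigma)$ is a contractive projection onto $\mathcal B_\theta$, this algebra is the closed span of the elements $W_x+W_{-x}$.

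## 3. Fourier coefficients and norms

Let $F_N=\{-N,\dots,N\}^2$, and write $\operatorname{av}_N$ for the average over $y\in F_N$.

**Lemma 3.1.** *If $\rho$ comes from a Weyl pair, then $\|f\|_\infty\le\|\rho(f)\|$ for every $f\in\mathcal D^0_\theta$.*

*Proof.* Consider the contractions $\Lambda_N(a)=\operatorname{av}_N W_yaW_y^*$. For $y=(j,k)$ and $z=(m,n)$ we have $W_yW_zW_y^*=e^{i(km-jn)\theta}W_z$. If $z\neq0$, then $e^{im\theta}\ne1$ or $e^{in\theta}\neq1$, and summing the geometric series gives
$$
\|\Lambda_N(W_z)\|\longrightarrow0\qquad(N\to\infty). \tag{3.2}
$$
Now $\rho(f)W_x^*$ is $f(x)1$ plus a finite linear combination of such $W_z$. Hence $\Lambda_N(\rho(f)W_x^*)\to f(x)1$, and $|f(x)|\le\|\rho(f)\|$. ∎

**Proposition 3.3.** *Let $\rho$ be a representation of $\mathcal D_\theta$. Suppose there is a constant $C$ with $\|f\|_\infty\le C\|\rho(f)\|$ for all $f\in\mathcal D_\theta^0$. Then $\|\rho(f)\|=\|f\|_*$ for all $f\in\mathcal D_\theta$.*

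*Proof.* Let $\pi$ be any representation of $\mathcal D_\theta$, and let $f\in\mathcal D^0_\theta$. The element $h=f^*f$ is supported in some $F_r$, so $h^k\in\mathcal D_\theta^0$ is supported in $F_{kr}$. Using the $C^*$-identity at both ends, we get
$$
\|\pi(f)\|^{2k}=\|\pi(h^k)\|\le\|h^k\|_1\le(2kr+1)^2\,\|h^k\|_\infty\le C(2kr+1)^2\,\|\rho(f)\|^{2k}.
$$
Taking $2k$th roots and letting $k\to\infty$ gives $\|\pi(f)\|\le\|\rho(f)\|$. By continuity this holds on all of $\mathcal D_\theta$. Thus the supremum defining $\|f\|_*$ is attained at $\rho$. ∎

**Corollary 3.4.** *For every Weyl pair, the representation (2.5) extends to an isomorphism of $C^*(\mathcal D_\theta)$ onto the closed span of $\{W_x+W_{-x}:x\in G\}$. In particular, $C^*(\mathcal D_\theta)\cong\mathcal B_\theta$.*

*Proof.* By Lemma 3.1 and Proposition 3.3, $\rho$ is isometric for $\|\cdot\|_*$. For the last assertion, take the pair that generates $\mathcal A_\theta$. ∎

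## 4. The Schrödinger representation

We can now prove Arveson's theorem.

**Theorem 4.1.** *Let $\tau>0$, with $\tau^2/\pi$ irrational. Exactly one representation $\rho$ of $\mathcal D_{\tau^2}$ on $L^2(\mathbb R)$ satisfies*
$$
\rho(d_{(1,0)})=2\tau Q_\tau,\qquad \rho(d_{(0,1)})=2\tau P_\tau .
$$
*Its range is a dense subalgebra of $C^*(P_\tau,Q_\tau)$, its extension to $C^*(\mathcal D_{\tau^2})$ is faithful, and*
$$
C^*(P_\tau,Q_\tau)\;\cong\; C^*(\mathcal D_{\tau^2})\;\cong\;\mathcal B_{\tau^2}.
$$

*Proof.* Put
$$
U=-ie^{i\tau Q},\qquad V=-ie^{i\tau P}.
$$
Since $e^{i\tau P}\xi(s)=\xi(s+\tau)$, this is a Weyl pair for $\theta=\tau^2$. Moreover $U+U^*=2\tau Q_\tau$ and $V+V^*=2\tau P_\tau$, so (2.5) defines a representation with the required values.

Any representation with these values is unital, because the image of $1$ fixes the range of $Q_\tau$, which is dense. Proposition 2.4 and continuity now show that $\rho$ is unique and that the closure of its range is $C^*(P_\tau,Q_\tau)$. Corollary 3.4 gives faithfulness and both isomorphisms. ∎

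## Appendix: Simplicity and the trace

The following result is due to Bratteli, Elliott, Evans and Kishimoto [3]. We prove it by modifying the averages of §3 so that they use only elements of $\mathcal B_\theta$. The cross terms are removed by van der Corput's device of averaging over shifts before applying the Cauchy–Schwarz inequality; see [5] for that method.

**Proposition A.1.** *The algebra $\mathcal B_\theta$ is simple and has exactly one tracial state.*

*Proof.* We work in $\mathcal A_\theta$, and write $\gamma$ for the representation (2.5) of its generating pair. By (3.2) and density,
$$
\Lambda_N(a)\to t(a)1\qquad(a\in\mathcal A_\theta),
$$
where $t$ is a state vanishing on $W_x$ for $x\ne0$. It is tracial, since $t(W_xW_y)=t(W_yW_x)$ for all $x,y$.

We claim that the contractions $\Psi_N(a)=\operatorname{av}_N W_yaW_y$ tend to zero pointwise in norm. The inequality $(\operatorname{av}_N T_y)(\operatorname{av}_N T_y)^*\le\operatorname{av}_N T_yT_y^*$, applied to $T_y=W_ycW_y$, gives
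$$
\limsup_N\|\Psi_N(c)\|^2\le\lim_N\|\Lambda_N(cc^*)\|=t(cc^*)\qquad(c\in\mathcal A_\theta).
$$
Also $W_yW_xW_y=W_{x+2y}$, so for fixed $x$ and $z$,
$$
\|\Psi_N(W_{x+2z})-\Psi_N(W_x)\|\le\frac{|(F_N+z)\,\triangle\, F_N|}{|F_N|}\longrightarrow0 .
$$
Take $c=M^{-1}\sum_{j=1}^M W_{x+(2j,0)}$, for which $t(cc^*)=1/M$. The two estimates give $\limsup_N\|\Psi_N(W_x)\|^2\le1/M$ for every $M$. The claim follows by density.

Put $b_y=W_y+W_{-y}\in\mathcal B_\theta$. Since $F_N=-F_N$, we obtain
$$
\Phi_N(a):=\tfrac12\operatorname{av}_N\, b_yab_y=\Lambda_N(a)+\Psi_N(a)\longrightarrow t(a)1 . \tag{A.2}
$$
If $s$ is a tracial state of $\mathcal B_\theta$ and $a\in\mathcal B_\theta$, then $s(\Phi_N(a))=s(a\Phi_N(1))$. Letting $N\to\infty$ gives $t(a)=s(a)$.

Finally, let $\eta$ be a nonzero representation of $\mathcal B_\theta$. Since $\|b_y\|\le2$, (A.2) implies $|t(a)|\le2\|\eta(a)\|$ for $a\in\mathcal B_\theta$. For $f\in\mathcal D_\theta^0$ we have $t(\gamma(f)b_x)=2f(x)$, and therefore $\|f\|_\infty\le2\|\eta(\gamma(f))\|$. Proposition 3.3, applied to $\eta\circ\gamma$ and to $\gamma$, gives
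$$
\|\eta(\gamma(f))\|=\|f\|_*=\|\gamma(f)\|.
$$
Thus every nonzero representation of $\mathcal B_\theta$ is isometric, and $\mathcal B_\theta$ is simple. ∎

## References

1. W. Arveson, *Discretized CCR algebras*, J. Operator Theory **26** (1991), 225–239.
2. W. Arveson, *Non-commutative spheres and numerical quantum mechanics*, arXiv:funct-an/9211014.
3. O. Bratteli, G. A. Elliott, D. E. Evans and A. Kishimoto, *Non-commutative spheres. I*, Internat. J. Math. **2** (1991), 139–166.
4. K. R. Davidson, *$C^*$-Algebras by Example*, Fields Institute Monographs 6, Amer. Math. Soc., 1996.
5. M. Einsiedler and T. Ward, *Ergodic Theory with a View towards Number Theory*, Graduate Texts in Mathematics 259, Springer, 2011.
6. F. I. Flores, *Polynomial growth and functional calculus in algebras of integrable cross-sections*, arXiv:2401.09730.
7. C. Frohman and R. Gelca, *Skein modules and the noncommutative torus*, Trans. Amer. Math. Soc. **352** (2000), 4877–4888.
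8. K. Gröchenig and M. Leinert, *Wiener's lemma for twisted convolution and Gabor frames*, J. Amer. Math. Soc. **17** (2004), 1–18.
9. A. Hulanicki, *On the spectral radius of hermitian elements in group algebras*, Pacific J. Math. **18** (1966), 277–287.
10. R. Palma, *Quasi-symmetric group algebras and $C^*$-completions of Hecke algebras*, arXiv:1210.3807.
11. J. Slawny, *On factor representations and the $C^*$-algebra of canonical commutation relations*, Comm. Math. Phys. **24** (1972), 151–170.
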